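\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}
\title{On the Painlev\'e property and the complete symmetries of the Mixed Painlev\'e P$_{\mathbf{III-V}}$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The P$_{III-V}$ model is classified for all values of its parameters. It has the Painlev\'e property only in its special limits. In every other case it has movable logarithmic branch points, is irreducible, and admits at most $32$ algebraic B\"acklund transformations, which we list. In the P$_{III}$ and P$_V$ limits the known symmetries are shown to exhaust the birational B\"acklund transformations. In the I$_{12}$ limit no such transformation can act on the parameters as an affine reflection.

Alves, Aratyn, Gomes and Zimerman suggested that the lack of an affine reflection separates the solvable equations on Ince's list from the Painlev\'e equations. We prove a precise form of this hypothesis for a class of equations solved by elliptic functions, which includes the generic I$_{12}$, I$_{38}$ and I$_{49}$, and we disprove it for the list as a whole.
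\end{abstract}

\section{Introduction}
A second order equation has the Painlev\'e property if poles are the only movable singularities of its solutions. The classification of such equations leads to the $50$ types listed by Ince \cite{Ince}. Six are the Painlev\'e equations. The other $44$ are called solvable, since they reduce to quadratures, to linear equations or to these six. Equations I$_5$, I$_{12}$, I$_{38}$ and I$_{49}$ are reproduced in \ref{sec:ince}.

The mixed P$_{III-V}$ model was obtained in \cite{AGRZ} by self-similarity and Dirac reductions of the 4-boson hierarchy. With $x=\ln z$ and $'=d/dx$ its Hamilton equations are
\begin{equation}
\begin{split}
q'&=q(q-r_1)(2p+r_0z)-(\alpha_1+\alpha_3)q+\alpha_1r_1+\epsilon_0r_0z^{-J},\\
p'&=p(p+r_0z)(r_1-2q)+(\alpha_1+\alpha_3)p-\alpha_2r_0z-\epsilon_1r_1z^{J+1},
\end{split}
\label{model}
\end{equation}
where all parameters are complex and $\alpha_0+\alpha_1+\alpha_2+\alpha_3=1$. The automorphism
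\[
\pi:\ (q,p)\to\bigl(-p/z,\,z(q-r_1)\bigr),\quad \alpha_i\to\alpha_{i+1},\quad r_0\leftrightarrow r_1,\quad J\to-J,\quad(\epsilon_0,\epsilon_1)\to(\epsilon_1,-\epsilon_0)
\]
reduces the case $r_0=0$ to the case $r_1=0$.

Alves, Aratyn, Gomes and Zimerman \cite{limits} described the limits in which (\ref{model}) becomes P$_V$, P$_{III}$ or I$_{12}$, and gave symmetries for each. For $r_1=0$, $J=-1$ one obtains P$_{III}$. Its symmetries act on $v_1=(\alpha_0+\alpha_2)/2$ and $v_2=(\alpha_0-\alpha_2)/2$ by
\begin{equation}
(v_1,v_2)\to(v_2,v_1),\qquad(v_1,v_2)\to(v_1,-v_2),\qquad(v_1,v_2)\to(1-v_2,1-v_1),
\label{C2}
\end{equation}
which generate the affine Weyl group $C_2^{(1)}$ (in \cite{limits} the last map is displayed with $v$ replaced by $-v$). The last map is the affine reflection, and it is missing from the symmetries found in the I$_{12}$ limit. This led to the hypothesis of \cite{limits} that its absence distinguishes the $44$ solvable equations from the Painlev\'e equations. Symmetries of I$_{38}$ and I$_{49}$ were later constructed in \cite{I38}. Generators of a group of type $C_2^{(1)}$ for I$_{12}$ had been given by Sasano \cite{Sasano}. Outside the special limits the model was reported to pass the Painlev\'e test \cite{AGRZ,limits,solutions}.

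These papers exhibit transformations, but to prove that a symmetry is absent one must find all of them. Complete results of this kind are due to Nishioka \cite{Nishioka} for P$_I$ and, recently, to Eagles and Nagloo \cite{EN} for P$_{II}$. Results for other Painlev\'e equations, mainly at generic parameters, are in \cite{NP,Nagloo,FN}.

We use the following definitions. Let $K\supset\mathbb C$ be any algebraically closed differential field containing the coefficients of the equations, for instance the algebraic closure of the field of meromorphic functions on a disc. A solution $(q,p)$ in an extension of $K$ is \emph{generic} if $q,p$ are algebraically independent over $K$. A second model, marked by tildes, may have its own variable $\tilde x$, with arbitrary $\lambda=d\tilde x/dx\in K^*$. An \emph{algebraic B\"acklund transformation} is a pair of generic solutions with $\tilde q,\tilde p$ algebraic over $K(q,p)$. It is \emph{birational} if $K(\tilde q,\tilde p)=K(q,p)$.

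Our main result is the list i)--v), which up to $\pi$ covers all parameter values. The generators are written out in (\ref{gens}) and (\ref{gens3}), and transformations are counted up to constant rescalings of the variables.
\begin{enumerate}
\item[i)] For $r_0r_1J\ne0$ and $(\epsilon_0,\epsilon_1)\ne(0,0)$ we call the model \emph{mixed}. It has movable logarithmic branch points, which no algebraic transformation with meromorphic coefficients can remove. Over any $K$ each solution is algebraic or generic, apart from the Riccati solutions with $q=0,r_1$ or $p=0,-r_0z$. Every algebraic B\"acklund transformation between mixed models is composed of $\pi$, $\rho$, and of $s_1,s_3$ if $\epsilon_0=0$ or $s_0,s_2$ if $\epsilon_1=0$. A model has at most $32$ of them, and at most $8$ if $\epsilon_0\epsilon_1\neq0$. Distinct generic solutions of one model are algebraically independent.
\item[ii)] For $r_0r_1\ne0$ and $J\epsilon_0=J\epsilon_1=0$ the model is P$_V$. For all $\alpha_i$, every birational B\"acklund transformation between such models is composed of $s_0,s_1,s_2,s_3,\pi,\rho$.
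\item[iii)] For $r_1=0$, $\epsilon_0r_0\ne0$, $J\ne1$ the model is P$_{III}$. For all $\alpha_i$, every birational B\"acklund transformation between such models is composed of $s_0,s_2,\pi_0,\pi^2$.
\item[iv)] For $r_1=0$, $\epsilon_0r_0\ne0$, $J=1$ the model is I$_{12}$. A birational B\"acklund transformation between such models can only permute $v_1,v_2$, change their signs and multiply them by a common factor.
\item[v)] For $r_1=\epsilon_0r_0=0$ the model is elementary, and a birational transformation removes all its parameters.
\end{enumerate}
In particular, (\ref{model}) has the Painlev\'e property if and only if $Jr_0r_1\epsilon_0=Jr_0r_1\epsilon_1=0$. The reductions to P$_V$, P$_{III}$, I$_{12}$ and the generators are known \cite{AGRZ,limits,solutions,Okamoto}. What is new in ii)--iv) is that nothing else occurs.

Sections \ref{sec:mixed}--\ref{sec:r1} prove i)--v). Subsection \ref{sec:ell} also treats I$_{38}$ and I$_{49}$, and section \ref{sec:counter} gives the counterexample to the hypothesis.

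\section{The mixed case of P$_{\mathbf{III-V}}$ model}
\label{sec:mixed}
For $r_0r_1\ne0$ we replace $q,p$ by $r_1q,\,p/r_1$ and set $t=r_0r_1z$, $R=q(q-1)$. Then
\begin{equation}
q'=R\,(2p+t)-bq+a_1,\qquad p'=p(p+t)(1-2q)+bp-a_2t,\qquad t'=t,
\label{nf}
\end{equation}
where $b=a_1+a_3$ and
\[
a_1-\alpha_1=\alpha_3-a_3=\frac{\epsilon_0r_0}{r_1}z^{-J},\qquad
a_2-\alpha_2=\alpha_0-a_0=\frac{\epsilon_1r_1}{r_0}z^{J}.
\]
This is the P$_V$ system with variable parameters $a_i$ of sum $1$. Its form is preserved by
\begin{equation}
\begin{aligned}
&\pi:\ (q,p)\to\bigl(-p/t,\,t(q-1)\bigr),\ \ a_i\to a_{i+1},\qquad
\rho:\ (p,t)\to(p+t,-t),\ \ a_0\leftrightarrow a_2,\\
&s_0:\ q\to q+\frac{a_0}{p+t},\quad s_1:\ p\to p-\frac{a_1}{q},\quad
s_2:\ q\to q+\frac{a_2}{p},\quad s_3:\ p\to p-\frac{a_3}{q-1}.
\end{aligned}
\label{gens}
\end{equation}
Here $s_i$ is admitted only when $a_i$ is constant, and it acts by $a_i\to-a_i$, $a_{i\pm1}\to a_{i\pm1}+a_i$. Using $\pi$, we normalize a mixed model so that $a_2'=-a_0'\ne0$.

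\subsection{Logarithmic branch points}
\label{sec:log}
Put $u=1/q$, $Y=q(qp+a_2)$ and $w=qp=uY-a_2$. Then $dq\wedge dp=-du\wedge dY$ and
\begin{equation}
\begin{split}
u'&=-t+u\,[\,t+b-a_1u-2(1-u)w\,],\\
Y'&=a_2'/u+Y\,[\,(2-3u)w-t-b+a_1u\,]+(a_1+a_2)w .
\end{split}
\label{chart}
\end{equation}
Fix any $x_0$, and let $\gamma=a_2'/t$, so that $\gamma_0=\gamma(x_0)\ne0$. With $u$ as the independent variable,
\[
dx/du=-1/t+uC_1,\qquad dY/du=-\gamma(x)/u+YC_2+C_3 ,
\]
where the $C_j$ are holomorphic functions of $(x,u,uY)$ near $(x_0,0,0)$. For any constant $c$ we set $x=x_0+uU$, $Y=c-\gamma_0\ln u+V$ and solve
\[
U=\frac1u\int_0^u\Bigl(-\frac1t+uC_1\Bigr)du,\qquad
V=\int_0^u\Bigl(\frac{\gamma_0-\gamma(x)}{u}+YC_2+C_3\Bigr)du .
\]
The integrals run along rays in a sector $0<|u|<\delta$ that winds three times around $0$. Consider holomorphic $U,V$ with $|U+1/t(x_0)|\le1$ and $|V|\le1$. The first integrand is $-1/t(x_0)+O(u)$, with Lipschitz constant $O(u)$ in $(U,V)$. The second is $O(\ln u)$, with Lipschitz constant $O(1)$. For small $\delta$ the right hand sides therefore define a contraction of this set.

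The fixed point satisfies $x-x_0=-u/t(x_0)+O(u^2)$, which can be inverted on a smaller sector that still winds twice. We obtain solutions with
\begin{equation}
q=-\frac{1+o(1)}{t(x_0)(x-x_0)},\qquad q(qp+a_2)=-\gamma_0\ln(x-x_0)+\mathrm{const}+o(1).
\label{log}
\end{equation}
Thus every $x_0$ is a logarithmic branch point of some solution. Each of $q,p$ is rational in the other and its derivative, so both of them branch.

When $\epsilon_1=0$ the normalization by $\pi$ exchanges the roles of $q$ and $p$. In the original variables the logarithms then occur where $q\to0$ or $q\to r_1$. A Painlev\'e test confined to the poles of $q$ does not detect them.

\subsection{Poles along prime divisors}
\label{sec:val}
We now recast this obstruction algebraically. In this subsection the $a_i$ may or may not be constant.

Let $M$ be a differential field, finitely generated of transcendence degree $d=1$ or $2$ over $K$. A \emph{divisor} is a valuation $\nu$ of $M$ with value group $\mathbb Z$, trivial on $K$, whose residue field has transcendence degree $d-1$. From now on $O(g)$ and $o(g)$ denote terms of valuation $\ge\nu(g)$ and $>\nu(g)$.

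Choose $s\neq0$ with $\nu(s)>0$ and, if $d=2$, a unit $\xi$ with transcendental residue. For $d=1$ all terms containing $\xi$ are omitted. By the Newton--Puiseux theorem the elements of $M$ expand in fractional powers of $s$, with coefficients algebraic over $K(\xi)$. The derivation is $\partial+\xi'\partial_\xi+s'\partial_s$, where $\partial$ extends the derivation of $K$ and annihilates $\xi,s$. Hence
\[
\frac{f'}{f}=\frac{s'}{s}\Bigl(\frac{\nu(f)}{\nu(s)}+o(1)\Bigr)+O(\xi')+O(1),\qquad f\in M^* .
\]
The least $\mu\geq0$ such that $\nu(f'/f)\ge-\mu$ for all $f$ is therefore
\[
\mu(\nu)=\max\{0,\,-\nu(\xi'),\,-\nu(s'/s)\}.
\]
We call $\nu$ \emph{tame} if $\mu=0$, and \emph{transversal} if $\nu(s'/s)<\min\{0,\nu(\xi')\}$. The latter is equivalent to the existence of $\eta$ with
\begin{equation}
f'/f=\nu(f)\,\eta+o(\eta)\quad\text{for all }f\in M^*,\qquad\nu(\eta)=-\mu<0 .
\label{eta}
\end{equation}
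These notions depend neither on $\xi,s$ nor on the choice between $x$ and $\tilde x$. They can be tested in any differential subfield containing $K$ over which $M$ is finite.

For $d=1$ every divisor is tame or transversal. The same holds for a divisor lying over an irreducible curve $s(q,p)=0$ in the plane of a polynomial system. It is tame if $s$ divides $s'$, that is if the curve is invariant, and transversal otherwise.

\medskip
\noindent\textbf{(P1)} \emph{Let $q,p\in M$ solve (\ref{nf}), and let $\nu$ be tame or transversal. If $q$ or $p$ has a pole at $\nu$, then after applying some power $\pi^{i-2}$ one has $\nu(u)>0$, $\nu(Y)\ge0$ and $a_2'=0$.}
\medskip

We then speak of a pole of type $i$. It requires $a_i'=0$ in the original system. Types $2$ and $0$ are poles of $q$, with $p\to0$ and $p\to-t$. Types $1$ and $3$ are poles of $p$, with $q\to0$ and $q\to1$.

To prove (P1), suppose first that both $q$ and $p$ have poles. Then
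\begin{equation}
q'/q=2qp\,(1+o(1)),\qquad p'/p=-2qp\,(1+o(1)).
\label{both}
\end{equation}
So $\nu$ is not tame, and (\ref{eta}) gives $\nu(q)+\nu(p)=0$, which is impossible.

Using $\pi$ we may thus assume $\nu(q)<0\le\nu(p)$. Since $q'/q=O(q)$, either $\nu$ is tame or $\eta=O(q)$. In both cases $p'=o(q)$, and (\ref{nf}) gives $p(p+t)=o(1)$. Using $\pi^2$, which sends $p$ to $-p-t$, we may assume $p=o(1)$. Now $q'/q=tq\,(1+o(1))$, so $\nu$ is transversal and $u\eta$ is a unit. The second equation in (\ref{chart}) becomes
\[
uY'=a_2'+o(1)\,Y+o(1).
\]
If $\nu(Y)<0$, then by (\ref{eta}) the left side has valuation $\nu(Y)$, while the right side has a larger one. Hence $\nu(Y)\ge0$. Then $uY'=o(1)$, and so $a_2'=0$. This proves (P1).

For $d=2$ and generic $(q,p)$ we also use the logarithmic order of $\omega=dq\wedge dp$, known in birational geometry as the log discrepancy:
\[
A(\nu)=\nu\Bigl(\frac{s\,\omega}{d\xi\wedge ds}\Bigr).
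\]
The expansions give $df\wedge dg/(fg)=O(1)\,d\xi\wedge ds/s$ for all $f,g\in M^*$. So $A$ does not depend on $\xi,s$, and
\begin{equation}
A(\nu)\ge\nu(f)+\nu(g)\qquad\text{whenever }\omega=\pm\,df\wedge dg .
\label{Aineq}
\end{equation}
On the other hand, every divisor satisfies
\[
\mu(\nu)\ge\max\{0,-\nu(q)\}+\max\{0,-\nu(p)\}.
\]
If $q$ and $p$ both have poles, this follows from (\ref{both}). If $\nu(q)<0\le\nu(p)$, then either $2p+t$ is a unit and $\nu(q'/q)=\nu(q)$, or $p$ and $p+t$ are units and $\nu(p'/p)=\nu(q)$. The case $\nu(p)<0\le\nu(q)$ follows by $\pi$. Adding (\ref{Aineq}) with $f=q$, $g=p$ we conclude:

\medskip
\noindent\textbf{(P2)} \emph{If $A(\nu)+\mu(\nu)=0$, then $\nu(q)\le0$, $\nu(p)\le0$ and $\nu(q)+\nu(p)=A(\nu)$.}
\medskip

The divisors $-\deg_p$ and $-\deg_q$ of $K(q,p)$ have $A=-1$ and $\mu=1$. Thus (P2) applies to them and to their extensions to $M$.

\subsection{Irreducibility}
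Let a solution of a normalized mixed model generate a field of transcendence degree one over $K$. Poles of types $0$ and $2$ are excluded, so by (P1) the function $q$ has no poles and lies in $K$. Since $p\notin K$, the first equation in (\ref{nf}) forces $R=0$. Hence:

\medskip
\noindent\textbf{(P3)} \emph{Over any $K$, the only solutions of transcendence degree one are those with $q=a_1=0$ or $q-1=a_3=0$.}
\medskip

These are the Riccati solutions found in \cite{solutions}. It follows that a generic solution is either generic or algebraic over any larger field. Also, an element $c$ algebraic over $K(q,p)$ with $c'=0$ lies in $K$, since otherwise $(q,p)$ would have transcendence degree one over $K(c)$.

Suppose that an algebraic transformation with meromorphic coefficients led to a system with the Painlev\'e property. Take a disc on which the coefficients and all solutions of that system are meromorphic, and let $K$ be the algebraic closure of its field of meromorphic functions. A solution (\ref{log}) with $x_0$ in the disc is not algebraic over $K$, so by (P3) it is generic. The transformation therefore applies to it and yields a generic solution of the new system. But all solutions of that system lie in $K$. Thus no such transformation exists.

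\subsection{B\"acklund transformations}
\label{sec:BT}
Consider an algebraic B\"acklund transformation between two normalized mixed models. Let $M=K(q,p,\tilde q,\tilde p)$, and let $F$ be the algebraic closure of $K(q)$ in $M$. Both systems are Hamiltonian, so the derivation, acting as a Lie derivative on 2-forms over $K$, annihilates $\omega$ and $\tilde\omega$. Therefore
\begin{equation}
\tilde\omega=c\,\omega,\qquad c'=0,\quad c\in K^*,
\label{c}
\end{equation}
and the two models define the same functions $A$ and $\mu$.

\emph{Step 1: $M=F(p)$ and $\tilde q\in F[p]$.} By (P1), $\tilde q$ has no pole over any curve of the $(q,p)$ plane, so it is integral over $K[q,p]$. Next we use an argument of Nishioka \cite{Nishioka}. Let $\nu$ lie over an irreducible curve $s(q,p)=0$ that involves $p$, and take $\xi=q$. Then $q'$ and $s'$ are ordinary power series in $s$, and $s'$ is a unit by (P3).

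By (P1), the field $K(\tilde q,\tilde p)$ has two generators that are regular at $\nu$ and satisfy a polynomial system, either (\ref{nf}) or (\ref{chart}) with $a_2'=0$. Suppose $s^e$ is the lowest non-integer power that occurs in them. Then $s^{e-1}$ occurs in one of their derivatives, but it cannot occur on the polynomial right hand side. So there are no such powers. Hence $M/F(p)$ is a covering of the $p$-line without finite branch points, and $M=F(p)$ by the Riemann--Hurwitz formula. It follows that $\tilde q\in F[p]$, with coefficients integral over $K[q]$.

\emph{Step 2: reduction to $\tilde q\in F$.} We apply (P2), for the second model, to $\nu=-\deg_p$:
\[
(\deg_p\tilde q,\ \deg_p\tilde p)=(0,1)\quad\text{or}\quad(1,0).
\]
If all $\tilde a_i$ are non-constant, then also $\tilde p\in F[p]$, and $\pi$ turns the second possibility into the first. Otherwise we interchange the two models, which is allowed because $\tilde q\in F$ is a symmetric condition. We may thus assume that $a_1,a_3$ are constant, and must exclude the case $\tilde q=fp+g$ with $f\ne0$ and $\deg_p\tilde p=0$.

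Let $E_i$ be the divisor $u=0$ in the chart (\ref{chart}) of type $i$. For constant $a_i$ it is transversal. On $E_1$ the function $p$ has a simple pole and $q$ has a zero of order $1$ or $2$. Since conjugation of $F$ over $K(q)$ does not move $p$, every place of $F$ above $q=0$ is induced by an extension $\nu$ of $E_1$. There $\tilde q$ and $g$ are regular, so $\nu(f)\ge-\nu(p)\ge\nu(R)/2$. The divisor $E_3$ gives the same bound above $q=1$. Above $q=\infty$ we use the extensions of $-\deg_q$, for which (P2) gives
\[
\nu(f)\ge\min\{\nu(f),\nu(g)\}=\nu(\tilde q)\ge A(\nu)=\nu(R)/2 .
\]
So $f^2/R$ has no poles on $F$, and it lies in $K^*$.

Now write $\tilde p=p_0+O(1/p)$ with $p_0\in F$. The leading term of (\ref{c}) gives $dp_0=-c\,dq/f$. This is impossible, because $dq/\sqrt R$ has non-zero residues at infinity.

\emph{Step 3: point transformations.} Let $\tilde q\in F$. Comparing the equations for $q'$ and $\tilde q'$ we find $\tilde p-\tilde q_qR\,p/(\lambda\tilde R)\in F$. Then (\ref{c}) reads $\tilde q_q^{\,2}R=c\lambda\tilde R$. Define $Z$, and likewise $\tilde Z$, by
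\[
q=\tfrac12+\tfrac14(Z+Z^{-1}),\qquad\sqrt R=\tfrac14(Z-Z^{-1}).
\]
We obtain $d\tilde Z/\tilde Z=k\,dZ/Z$ with $k^2=c\lambda$. Comparison of residues shows that $k$ is rational, and after inverting $\tilde Z$ if necessary $k>0$. Thus $\lambda'=0$ and $\tilde Z=CZ^k$ with $C\in K^*$.

Elimination of $p$ from (\ref{nf}) gives $(Z'/Z)'=\sqrt R\,G$, where
\[
G=t^2\bigl(q-\tfrac12\bigr)+t(a_0-a_2)+\frac{a_1^2}{2q^2}-\frac{a_1'}{q}-\frac{a_3^2}{2(q-1)^2}-\frac{a_3'}{q-1}.
\]
Hence $k\sqrt R\,G+(C'/C)'=\lambda^2\sqrt{\tilde R}\,\tilde G$ identically in $Z$. The function $\sqrt R\,G$ is odd under $Z\to1/Z$ and equals $t^2Z^2/16+t(a_0-a_2)Z/4+O(1)$ at $Z=\infty$. The degrees give $k=1$. The coefficients of $Z^{\pm1}$ give
\[
t(a_0-a_2)=\lambda^2\tilde t\,(\tilde a_0-\tilde a_2)\,C^{\pm1}.
\]
As $a_0\ne a_2$, we get $C^2=1$. So $\tilde q=q$ or $\tilde q=1-q$, and using $\pi^2$ we may take $\tilde q=q$.

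Now $G=\lambda^2\tilde G$. From $t^2=\lambda^2\tilde t^{\,2}$ and $\tilde t'=\lambda\tilde t$ we find $\lambda=1$, and using $\rho$ we may take $\tilde t=t$. The other coefficients give $\tilde a_0-\tilde a_2=a_0-a_2$, and $\tilde a_i^2=a_i^2$, $\tilde a_i'=a_i'$ for $i=1,3$. The sign $\tilde a_i=-a_i$ is therefore possible only for constant $a_i$, and then $s_i$ removes it. After this the two systems coincide and $\tilde p=p$.

Thus every transformation of a normalized mixed model is one of the maps $\pi^j\rho^ks_1^ls_3^m$, where $0\le j\le3$ and $k,l,m\in\{0,1\}$, with $l=m=0$ unless $a_1,a_3$ are constant.

Finally, take a minimal algebraically dependent set of generic solutions of mixed models, and adjoin all but two of them to $K$. The remaining two are still generic, and by (P3) they are algebraic over each other. So they are related by one of the listed maps. Of these maps only the identity preserves a given system. Indeed, $\rho$ changes $t$, a non-trivial power of $\pi$ changes $(a_0',\dots,a_3')$, and $s_i$ changes $a_i$ unless $s_i$ is the identity. Distinct generic solutions of one model are therefore algebraically independent, which completes the proof of i).

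\section{The P$_{\mathbf V}$ limit of P$_{\mathbf{III-V}}$ model}
\label{sec:PV}
In case ii) all $a_i$ are constant and (\ref{nf}) is the P$_V$ system. We use two known facts about P$_V$ and P$_{III}$. Their solutions are meromorphic in $x$ \cite{GLS}. Over any $K$ the systems (\ref{nf}) and (\ref{nf3}) with constant $a_i$ have only finitely many irreducible invariant curves \cite{Watanabe,UW}. The second fact excludes first integrals in $L=K(q,p)$ outside $K$, so (\ref{c}) holds for every birational B\"acklund transformation.

By (P2), a divisor of $L$ with $A=-1$, $\mu=1$ has $(\nu(q),\nu(p))=(0,-1)$ or $(-1,0)$. By (\ref{Aineq}) the variable that is a unit has transcendental residue. So $-\deg_p$ and $-\deg_q$ are the only such divisors. Since $\pi$ exchanges them, we may assume $\deg_{\tilde p}=\deg_p$.

Let $X$ be Okamoto's surface \cite{Okamoto79,Sakai}. It is obtained from $\mathbb P^1\times\mathbb P^1$ by blowing up $(q,p)=(\infty,0)$, then the point $qp=-a_2$ of the exceptional curve, and likewise their images under powers of $\pi$. The second blow-ups produce the curves $E_i$.

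Call a divisor \emph{horizontal} if it is trivial on $K(\tilde q)$. Apart from $-\deg_{\tilde p}$, such a divisor is a curve of the $(\tilde q,\tilde p)$ plane, so it has $A=1$ and is tame or transversal. By (P1) its centre lies in the $(q,p)$ plane or in one of the charts (\ref{chart}). The centre is not a point, since (\ref{Aineq}) would then give $A\ge2$. So the divisor is a curve of the $(q,p)$ plane or one of the $E_i$.

All horizontal divisors are therefore curves on $X$. Hence the pencil $\tilde q=\mathrm{const}$ has no base points, and its general member $\Gamma$ has $\Gamma^2=0$. Put $n_i=\Gamma\cdot E_i$. Counting poles, we find that $q$ and $p$ have degrees $d_q=n_0+n_2$ and $d_p=n_1+n_3+1$ on $\Gamma$. The first exceptional curves are not horizontal, so the image of $\Gamma$ has multiplicity $n_i$ at both points of type $i$. Thus $\Gamma^2=0$ means
\[
d_qd_p=n_0^2+n_1^2+n_2^2+n_3^2 .
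\]

We now imitate Noether's reduction of plane Cremona maps. The $s_i$ preserve $\deg_p$, and we compose with them so as to make $\sum n_i$ minimal. For $a_2\ne0$, the map $s_2$ keeps $E_0,E_1,E_3$ and replaces $E_2$ by the curve $p=0$. Both this curve and $E_2$ are zeros of $p$, so the new $n_2$ is at most $d_p-n_2$. Minimality gives
\begin{equation}
2n_2\le d_p .
\label{min}
\end{equation}
For $a_2=0$ the same holds, because $p=u^2Y$ has a double zero on $E_2$. Likewise $2n_0\le d_p$ and $2n_1,2n_3\le d_q$. Therefore
\[
d_qd_p\le\tfrac12d_qd_p+\tfrac12(d_p-1)d_q ,
\]
which forces $d_q=0$, that is $K(\tilde q)=K(q)$.

Step 3 now applies. It used $a_0\ne a_2$ only to obtain $C^2=1$, and here this holds because $\tilde q$ is rational in $q$, hence invariant under $Z\to1/Z$. This proves ii).

\section{The $\mathbf{r_1\to0}$ limit of P$_{\mathbf{III-V}}$ model}
\label{sec:r1}
For $r_1=0$ put $\theta=(1-J)/2$ and $y=z^{1-\theta}q$. Elimination of $p$ gives
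\begin{equation}
\Bigl(\frac{y'}{y}\Bigr)'=r_0^2z^{2\theta}y^2+2r_0v_2z^\theta y+\frac{2\epsilon_0r_0(\theta-v_1)z^\theta}{y}-\frac{\epsilon_0^2r_0^2z^{2\theta}}{y^2}.
\label{yeq}
\end{equation}
This is P$_{III}$ in the variable $z^\theta$ if $\theta\ne0$, and I$_{12}$ if $\theta=0$, possibly with vanishing coefficients. So $q$ is meromorphic in $x$. The same holds for $p$, which is rational in $q,q'$ or, if $q\equiv0$, solves a linear equation. This completes the criterion for the Painlev\'e property.

If $\epsilon_0=0\neq r_0$, then $f=qp+v_1$ obeys $f''=2ff'$, and $q,p$ are recovered from $f'=-r_0zq(qp+\alpha_2)$. If $r_0=0$, the system is equivalent to $(q'/q)'=0$. No parameters remain, which proves v). From now on $\epsilon_0r_0\ne0$.

\subsection{The $\mathbf{r_1\to0}$ limit when $\mathbf{J\ne1}$}
We take $z^{1-\theta}q$, $z^{\theta-1}p/\theta$ and $\theta x$ as the new $q,p,x$. With $t=r_0z^\theta/\theta$, $a_i=\alpha_i/\theta$ for $i=0,2$, and $b=1-a_0-a_2$, we get
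\begin{equation}
q'=q^2(2p+t)-bq+\epsilon_0t,\qquad p'=-2qp(p+t)+bp-a_2t,\qquad t'=t.
\label{nf3}
\end{equation}
This form is preserved by $s_0,s_2$, by the rescalings $(q,p,t,\epsilon_0)\to(Cq,p/C,t/C,C^2\epsilon_0)$, and by
\begin{equation}
\begin{aligned}
\pi^2&:\ (q,p,\epsilon_0)\to(-q,-p-t,-\epsilon_0), & a_0&\leftrightarrow a_2,\\
\pi_0&:\ (q,p)\to(-\epsilon_0/q,\ Y/\epsilon_0), & a_0&\to2-a_0 .
\end{aligned}
\label{gens3}
\end{equation}

Up to $\pi_0$, every divisor has $\nu(q)\le0$. For such divisors (\ref{both}) holds as soon as $\nu(p)<0$. Also $Y'=Y(2w-b+\epsilon_0tu)+\epsilon_0tw$. So the proofs of (P1) and (P2) carry over for $\nu(q)\le0$, with poles of types $0$ and $2$ only.

As in section \ref{sec:PV}, it follows that exactly three divisors have $A=-1$, $\mu=1$. They are $\nu_\infty=-\deg_p$, $\nu_+=-\deg_q$, and the image $\nu_-$ of $\nu_+$ under $\pi_0$. For a birational B\"acklund transformation, one of these three is the horizontal divisor $\tilde\nu_\infty$. Each other horizontal divisor is a curve in the region $q\ne0$ of the plane, or one of $E_0,E_2$, or one of their images $E_0^*,E_2^*$ under $\pi_0$. Here $E_2^*$ is the line $q=0$, and $p$ has a double pole on $E_0^*$.

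All these curves lie on the following surface. Start from $\mathbb P^1\times\mathbb P^1$ with coordinates $(q,w)$, on which $\pi_0$ acts by $(q,w)\to(-\epsilon_0/q,-w-a_2)$. Blow up $(\infty,-a_2)$, which gives $E_2$. Blow up $(\infty,\infty)$, which gives $\nu_+$, then the point $p=-t$, and then the point $q(p+t)=-a_0$, which gives $E_0$. Do the same at $q=0$ by means of $\pi_0$.

The pencil $\tilde q=\mathrm{const}$ again has no base points. Hence its pole $\tilde\nu_+$ and its zero $\tilde\nu_-$ are disjoint curves. Since $\nu_\infty$ meets both $\nu_+$ and $\nu_-$, we conclude that $\tilde\nu_\infty=\nu_\infty$.

Put $n_i=\Gamma\cdot E_i$ and $n_i^*=\Gamma\cdot E_i^*$. The degrees on $\Gamma$ are
\[
d_q=n_0+n_2=n_0^*+n_2^*,\qquad d_w=1+n_0+n_0^*,\qquad d_p=1+2n_0^* .
\]
The condition $\Gamma^2=0$ reads $2d_qd_w=n_2^2+n_2^{*2}+3n_0^2+3n_0^{*2}$, or equivalently
\[
2d_q=(n_0-n_2)^2+(n_0^*-n_2^*)^2 .
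\]
Compose with the generators so as to make $d_q$ minimal. The proof of (\ref{min}) then gives $n_2\le n_0^*$. The maps $\pi^2$ and $\pi_0$ preserve $d_q$, so this inequality also holds after applying them. The first exchanges $n_0$ and $n_2$ only, and the second exchanges each $n_i$ with $n_i^*$. Hence all four numbers are equal, and $d_q=0$.

Thus $\tilde q$ is a M\"obius function of $q$ whose zero and pole lie at $0$ and $\infty$. Using $\pi_0$ we may take $\tilde q=Cq$ with $C\in K^*$. We substitute this into the tilded version of
\[
(q'/q)'=t^2q^2+(a_0-a_2)tq+(b+1)\epsilon_0t/q-\epsilon_0^2t^2/q^2 .
\]
The term in $q'$ gives $\lambda'=0$. The terms in $q^{\pm2}$ give $t^2=\lambda^2C^2\tilde t^{\,2}$ and $C^4\epsilon_0^2=\tilde\epsilon_0^2$, so $C\in\mathbb C$ and $\lambda=1$. After a rescaling we have $\tilde q=q$, $\tilde t=\pm t$ and $\tilde\epsilon_0=\pm\epsilon_0$. The first sign is removed by $\pi^2$ combined with the rescaling $C=-1$. The second is removed by $\pi_0\pi^2\pi_0$, which fixes $q$ and $t$. The terms in $q^{\pm1}$ now give $\tilde a_i=a_i$, and iii) follows.

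\subsection{The $\mathbf{r_1\to0}$ limit when $\mathbf{J=1}$}
\label{sec:ell}
We treat at once all second order equations $h'=0$, where $h$ is defined by
\begin{equation}
y'^2=P(y)+hQ(y)=c_0y^4+4c_1y^3+6c_2y^2+4c_3y+c_4
\label{quartic}
\end{equation}
and $P,Q\in\mathbb C[y]$ have degree at most $4$. Equations I$_{12}$, I$_{38}$ and I$_{49}$ are of this form (see \ref{sec:ince}). The invariants
\[
g_2=c_0c_4-4c_1c_3+3c_2^2,\quad g_3=c_0c_2c_4+2c_1c_2c_3-c_0c_3^2-c_1^2c_4-c_2^3,\quad\Delta=g_2^3-27g_3^2
\]
are polynomials in $h$, with $\deg\Delta\le6$.

We assume that $\Delta$ is not the sixth power of a polynomial. This holds whenever $P/Q$ has degree four as a rational map. The zeros of $\Delta$ are then the finite critical values of $-P/Q$, and have multiplicity at most three.

\medskip
\noindent\textbf{(P4)} \emph{Two such equations are related by a birational B\"acklund transformation if and only if, for some $\sigma,\kappa\in\mathbb C^*$ and $h_0\in\mathbb C$,}
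\begin{equation}
\tilde g_2(\sigma h+h_0)=\kappa^2g_2(h),\qquad\tilde g_3(\sigma h+h_0)=\kappa^3g_3(h).
\label{inv}
\end{equation}

The curve (\ref{quartic}) has a point independent of $h$ above a zero of $Q$, where $y=\infty$ counts as a zero if $\deg Q<4$. By Weierstrass's reduction \cite[\S20.6]{WW} the equation is therefore birational over $\mathbb C(h)$ to $\wp'^2=4\wp^3-g_2\wp-g_3$. If (\ref{inv}) holds, the required transformation is $\tilde\wp=\kappa\wp$, $\tilde h=\sigma h+h_0$, $\tilde x=x/\sqrt\kappa$.

For the converse we first show that $h$ has no pole at a tame divisor of $K(y,y')$. Suppose it has one. Replacing $y$ by $1/y$ if necessary, we have $\nu(y)\ge0$. Then $y'=O(1)$ and $Q(y)=o(1)$, so $y=y_0+u$ with $Q(y_0)=0$ and $\nu(u)>0$. Tameness gives $u',u''=O(u)$, and hence
\[
P+hQ=O(u^2),\qquad u\,(P_y+hQ_y)=O(u^2).
\]
Let $k$ and $m\ge1$ be the orders of $P$ and $Q$ at $y_0$. As $\Delta\not\equiv0$, one of them is at most $1$. If $m\le k$, then $\nu(P+hQ)=\nu(h)+\nu(u)$, which contradicts the first relation. If $k<m$, the first relation gives $hQ=-P(1+o(1))$. Then $u(P_y+hQ_y)=(k-m+o(1))P$, which contradicts the second.

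Now take a birational B\"acklund transformation. If $h,\tilde h$ were algebraically independent over $K$, a divisor with $\xi=\tilde h$ and $s=1/h$ would be a tame pole of $h$. So $K(\tilde h)=K(h)$, since both fields are algebraically closed in $K(y,y')$. The two elliptic curves over this field are isomorphic. Hence for some $\chi\in K(h)$
\[
\tilde g_2(\tilde h)=\chi^4g_2(h),\qquad\tilde g_3(\tilde h)=\chi^6g_3(h),\qquad\tilde\Delta(\tilde h)=\chi^{12}\Delta(h).
\]
Modulo $12$, the order of $\Delta$ lies in $\{6,\dots,11\}$ at infinity and in $\{0,\dots,5\}$ elsewhere, and likewise for $\tilde\Delta$. So the M\"obius map $h\to\tilde h$ fixes infinity, and $\chi$ has no finite zeros or poles. Thus (\ref{inv}) is solvable over $K$, and by the Nullstellensatz it is solvable over $\mathbb C$. This proves (P4).

For $J=1$ equation (\ref{yeq}) integrates to
\[
y'^2=r_0^2y^4+4r_0v_2y^3+6hy^2+4\epsilon_0r_0v_1y+\epsilon_0^2r_0^2 .
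\]
With $\tau=\epsilon_0r_0^2$ we find $\Delta=81\tau^2h^4+\dots$ and
\[
g_2=3h^2+\tau^2-4\tau v_1v_2,\qquad g_3=-h^3+(\tau^2+2\tau v_1v_2)h-\tau^2(v_1^2+v_2^2).
\]
Conditions (\ref{inv}) become $\sigma=\kappa$, $h_0=0$ and
\[
\tilde\tau=\pm\kappa\tau,\qquad\tilde v_1\tilde v_2=\pm\kappa v_1v_2,\qquad\tilde v_1^2+\tilde v_2^2=\kappa(v_1^2+v_2^2).
\]
So $(\tilde v_1,\tilde v_2)$ is $\sqrt\kappa$ times a signed permutation of $(v_1,v_2)$, which proves iv).

More generally, let $P,Q$ depend polynomially on parameters $\beta$. By Chevalley's theorem, (\ref{inv}) defines a constructible relation between $\beta$ and $\tilde\beta$. Suppose that $\beta$ is equivalent to $\beta+n\delta$ for infinitely many integers $n$. Then it is equivalent to all but finitely many points of the line $\beta+\mathbb C\delta$. Thus a symmetry of these equations can translate a parameter only if that parameter is redundant. In this sense the hypothesis of \cite{limits} holds for the class (\ref{quartic}), under the stated assumption on $\Delta$.

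\section{A solvable equation with affine Weyl symmetry}
\label{sec:counter}
Consider the equation $k'=0$, where
\begin{equation}
k=y'+y^2+2Wy,\qquad W=\bigl(\tfrac12-v_1\bigr)\coth x+\bigl(\tfrac12-v_2\bigr)\tanh x .
\label{I5}
\end{equation}
This is I$_5$ with $f=-2W$. The substitution $y+W=\psi'/\psi$ gives
\[
\psi''=\Bigl(k+(1-v_1-v_2)^2+\frac{v_1^2-1/4}{\sinh^2x}-\frac{v_2^2-1/4}{\cosh^2x}\Bigr)\psi ,
\]
so the general solution is expressed by hypergeometric functions. There are three birational involutions.
\begin{enumerate}
\item[a)] The map $e^{2x}\to-e^{2x}$ exchanges $\coth x$ and $\tanh x$, and gives $(v_1,v_2)\to(v_2,v_1)$.
\item[b)] The map $y\to y-2v_2\tanh x$, $v_2\to-v_2$ preserves $y+W$ and shifts $k$ by a constant.
\item[c)] The function $\tilde y=k/y=y'/y+y+2W$ satisfies $\tilde y'+\tilde y^2-2W\tilde y=k$. This replaces $W$ by $-W$, that is $(v_1,v_2)\to(1-v_1,1-v_2)$.
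\end{enumerate}
The maps a), b) and the product of a) with c) act exactly as in (\ref{C2}), including the affine reflection.

Here the parameters are not redundant. The exponents of $\psi$ are $\frac12\pm v_1$ at the zeros of $\sinh x$ and $\frac12\pm v_2$ at the zeros of $\cosh x$. If $2v_j$ is a fraction with denominator $N>1$, the general solution $y$ has exactly $N$ branches around the corresponding points. Along any line in the $(v_1,v_2)$ plane infinitely many $N$ occur. The number of branches is preserved by birational transformations whose coefficients are meromorphic in the plane and for which $\tilde x$ is linear in $x$. This class contains the transformations that removed redundant parameters in subsection \ref{sec:ell}.

Thus the hypothesis fails for Ince's list as a whole, even among equations that involve no Painlev\'e transcendent. The map c) is the classical Darboux transformation of the P\"oschl--Teller potential \cite{IH}. Ramani, Grammaticos and Lafortune \cite{RGL} had already shown, for the Gambier equation, that linearizable equations can have Schlesinger transformations.

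\section{Discussion}
For $r_0r_1\ne0$ one condition, $a_i'=0$, controls both the reflection $s_i$ and the absence of logarithms at poles of type $i$. The symmetry is affine only when all four reflections survive, which is exactly when the model has the Painlev\'e property. Over the whole P$_{III-V}$ family, leaving aside the parameter-free case v), the affine reflection occurs precisely in the P$_{III}$ and P$_V$ limits. The observation of \cite{limits} is therefore a theorem inside the model, while equation (\ref{I5}) shows that it does not extend to all $44$ solvable equations.

In cases ii)--iv) we have considered only birational transformations. Algebraic ones of higher degree exist at special parameter values, for example the folding transformations \cite{TOS}, and they are not classified here. We have also not classified the algebraic solutions of the mixed model, examples of which are given in \cite{solutions}.

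\appendix
\section{Selected Equations from Ince's List}
\label{sec:ince}
Equation I$_5$ contains an arbitrary function $f(x)$:
\[
I_5:\quad y''=-2yy'+fy'+f'y .
\]
Equations I$_{12}$, I$_{38}$ and I$_{49}$, with coefficients named as in \cite{limits}, can be written as $y''=\frac{Q_y}{2Q}\,y'^2+\frac Q2\,(P/Q)_y$. This is the equation $h'=0$ for (\ref{quartic}), with
\begin{align*}
I_{12}&:& Q&=y^2,& P/Q&=\mathcal Ay^2+2\mathcal By-\frac{2\mathcal C}{y}-\frac{\mathcal D}{y^2},\\
I_{38}&:& Q&=y(y-1)^2,& P/Q&=2\mathcal Ay-\frac{2\mathcal B}{y}-\frac{2\mathcal C}{y-1}-\frac{\mathcal D}{(y-1)^2},\\
I_{49}&:& Q&=y(y-1)(y-\mathcal A),& P/Q&=2\mathcal By-\frac{2\mathcal C}{y}-\frac{2\mathcal D}{y-1}-\frac{2\mathcal E}{y-\mathcal A}.
\end{align*}

\end{document}
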